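\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\HH}{\mathbf{H}}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\hs}[1]{\lVert #1\rVert_{\mathrm{hs}}}
\newcommand{\fr}[1]{\lVert #1\rVert_{\mathrm{F}}}
\newcommand{\tb}{\widetilde\beta}
\newcommand{\hA}{\widehat A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fq}{\mathfrak q}

\title[Size and distribution of eigenvector overlaps]{Lorentzian decay and Gaussian fluctuations of eigenvector overlaps for random matrices}
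\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u_i$ and $v_j$ be the eigenvectors of $W+D_1$ and $W+D_2$, where $W$ is a Wigner matrix and $D_1,D_2$ are deterministic and traceless. Put $\Gamma=\Tr(D_1-D_2)^2$. For $\Gamma\ge N^\epsilon$ we prove that the bulk overlaps $\av{u_i,v_j}$ are asymptotically Gaussian, with an explicit variance of order $\Gamma/(\Gamma^2+(i-j)^2)$, and that the matching upper bound holds with very high probability. The best previous bound on $|\av{u_i,v_j}|^2$, due to Cipolloni, Erd\H{o}s, Henheik and Kolupaiev, is of order $1/(\Gamma+|i-j|)$. We also prove a decorrelation estimate in the whole spectrum, including edges and cusps, and we obtain eigenstate thermalization for the two families with the error in Hilbert--Schmidt norm.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
If a perturbation of a Hermitian matrix couples many neighbouring levels, each new eigenvector is a superposition of many old ones, and perturbation theory does not give the coefficients. We determine the size and the distribution of these coefficients for a deterministic perturbation of a random matrix.

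Let $W$ be an $N\times N$ Wigner matrix and let $D_1,D_2$ be bounded traceless Hermitian matrices. Let $u_i$ and $v_j$ be the orthonormal eigenvectors of $H_1=W+D_1$ and $H_2=W+D_2$, ordered by increasing eigenvalue, and put $\Gamma=\Tr(D_1-D_2)^2$. The main theorem of Cipolloni, Erd\H{o}s, Henheik and Kolupaiev \cite[Theorem 2.6]{CEHK} bounds the overlaps in the bulk. In terms of the indices (see Section~\ref{sec:opt}) it reads
\begin{equation}\label{eq:old}
|\av{u_i,v_j}|^2\prec\frac1{1+\Gamma+|i-j|},
\end{equation}
where $\prec$ is a high probability bound up to a factor $N^\epsilon$. Theorem~\ref{thm:decay} improves this to the Lorentzian bound
\begin{equation}\label{eq:new}
|\av{u_i,v_j}|^2\prec\frac{1+\Gamma}{(1+\Gamma)^2+(i-j)^2}.
\end{equation}
The two agree when $|i-j|\lesssim1+\Gamma$, and \eqref{eq:new} is smaller otherwise. For example, if $\Gamma=N^{1/2}$ and $|i-j|\sim N$, then $N^{-1}$ improves to $N^{-3/2}$. Theorem~\ref{thm:decay} also treats indices outside the bulk, under the usual boundedness assumption on the solution of the Dyson equation. In particular, \emph{all} eigenvectors of $H_1$ are almost orthogonal to all eigenvectors of $H_2$ once $\Gamma\ge N^{2/3+\epsilon}$.

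We then identify the limit law. For $\Gamma\ge N^\epsilon$, Theorem~\ref{thm:gauss} gives, in the bulk,
\begin{equation}\label{eq:PT}
\frac{|\av{u_i,v_j}|^2}{s_{ij}}\Longrightarrow|g|^2,\qquad s_{ij}\sim\frac{\Gamma}{\Gamma^2+(i-j)^2},
\end{equation}
where $s_{ij}$ is explicit and $g$ is a standard real or complex Gaussian. Neighbouring overlaps are asymptotically independent. So \eqref{eq:new} is sharp for each individual pair of bulk indices. The same theorem covers $\av{u_i,Av_j}$ for observables $A$ of large effective rank. On the way, Theorem~\ref{thm:ETH} replaces the operator norm of $A$ in the generalized eigenstate thermalization of \cite[Theorem 2.4]{CEHK} by the Hilbert--Schmidt norm.

\subsection{Previous related results}
The closest work is \cite{CEHK}. It is restricted to the bulk and gives upper bounds. The Hilbert--Schmidt norm and the regime of small density are proposed there as extensions \cite[Section 3.3]{CEHK}.

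Much more is known when $D_1=D_2$. The Eigenstate Thermalization Hypothesis was proved for Wigner matrices in \cite{ETH,edgeETH} and for deformed Wigner matrices in the bulk in \cite{equi}. It was recently established in the whole spectrum, with Hilbert--Schmidt type errors, for arbitrary deformations \cite{RP} and for correlated matrices \cite{anom}. Theorem~\ref{thm:ETH} is therefore new only for $D_1\ne D_2$. Gaussian fluctuations for eigenvectors of a single matrix were proved in \cite{BY,rank,BC,equi,BL}, among other works.

A Lorentzian profile is known for the eigenvectors of $H_0+\lambda W$ in the eigenbasis of a deterministic $H_0$ \cite{ABB,Ben,RP}. In that problem the perturbation is random and one basis is fixed, whereas here the perturbation is deterministic and both bases depend on the same $W$. For parameter-dependent random matrices the profile appears in the physics literature \cite{WW}, and locally averaged overlaps of two correlated matrices were computed in \cite{BBP}. Sensitivity to random resampling of entries is studied in \cite{BLZ,ZK}. The threshold of $N^{5/3}$ resampled entries found in \cite{BLZ} for the top eigenvector corresponds to $\Gamma\sim N^{2/3}$.

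\subsection{Multi-resolvent local laws}
Let $G_l=(H_l-z_l)^{-1}$, with deterministic approximation $M_l$, and write $\av X=N^{-1}\Tr X$. Our technical result, Theorem~\ref{thm:LL}, states that
\[
\hs{G_1(B-\av{M_1BM_2^*})G_2^*}^2\approx
\frac{\hs{M_1BM_2^*}^2}{(1-\hs{M_1}^2)(1-\hs{M_2}^2)}
\qquad\text{if }\av{M_1^*M_1BM_2^*}=0.
\]
The error is relative, and it is small uniformly in the spectrum. The linear condition on $B$ replaces the notion of a regular observable used in \cite{CEHK}. That the usual regularization needs a correction at small density was found, for a single matrix, in \cite{anom}. We pass to the overlaps through the identity $\av{u_i,(D_1-D_2)v_j}=(\lambda_i-\mu_j)\av{u_i,v_j}$, where $\lambda_i,\mu_j$ are the eigenvalues. The Hilbert--Schmidt norm of $D_1-D_2$ then produces the numerator in \eqref{eq:new}.

\subsection{The method of characteristics}
We prove the local law by the zigzag strategy of \cite{meso,edgeETH}, which combines the characteristic flow \cite{Pastur,SW} with a Green function comparison. We let the observable move along the flow as well. Under the above condition on $B$, the suitably normalized Hilbert--Schmidt norm is then almost conserved, and no lower bound on the stability operator is needed. One comparison step suffices; it uses the interpolation of Knowles and Yin \cite{KY}.

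To prove \eqref{eq:PT} we add small \emph{independent} Gaussian components to $H_1$ and $H_2$ and show that this does not change the limit law. This step uses the short time comparison of \cite{BY} and the gap cutoff of \cite{TV}. The principle that small overlaps decouple a common noise comes from \cite{CLT,quench}, where it was applied to eigenvalues. Once the components are independent, sign symmetry and approximate permutation symmetry reduce \eqref{eq:PT} to the classical central limit theorem.

\subsection*{Notations and conventions}
We write $\|X\|$ for the operator norm, $\fr X=(\Tr X^*X)^{1/2}$ and $\hs X=N^{-1/2}\fr X$. Scalars are identified with multiples of $I$, the coordinate vectors are $e_x$, and $\HH$ is the upper half-plane. The relations $\lesssim$ and $\sim$ hide constants that depend only on the fixed parameters and the moments of $W$. An event has \emph{very high probability} if its complement has probability $O(N^{-D})$ for every $D$. We write $X\prec Y$ or $X=O_\prec(Y)$ if, for every $\xi>0$, $|X|\le N^\xi Y$ with very high probability, uniformly in all parameters. The letter $\xi$ denotes an arbitrarily small positive constant.

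\section{Main results}

We work with the model of \cite{CEHK}.

\begin{assumption}\label{ass}
The matrix $W=W^*$ is real or complex, and its entries are independent up to symmetry. The diagonal entries have the law of $\chi_{\rm d}/\sqrt N$ and those above the diagonal have the law of $\chi_{\rm od}/\sqrt N$. The variables $\chi_{\rm d},\chi_{\rm od}$ have mean zero, variance one and finite moments of all orders, and $\E\chi_{\rm od}^2=0$ in the complex case. The matrices $D_1,D_2$ are deterministic, Hermitian and traceless, with $\|D_l\|\le C_0$.
\end{assumption}

Tracelessness is only a normalization, since adding a scalar to $D_l$ just shifts the spectrum. Let $\lambda_1\le\dots\le\lambda_N$ and $\mu_1\le\dots\le\mu_N$ be the eigenvalues of $H_1$ and $H_2$. Put
\[
\Sigma=D_1-D_2,\qquad\Delta=\hs\Sigma,\qquad\Gamma=N\Delta^2.
\]
For $z_l\in\HH$ let $M_l=M_l(z_l)$ be the unique solution with $\Im M_l>0$ of the matrix Dyson equation
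\begin{equation}\label{eq:MDE}
M_l=(D_l-w_l)^{-1},\qquad w_l=z_l+m_l,\qquad m_l=\av{M_l}.
\end{equation}
It extends continuously to the real line. For $z_l\in\HH$ we also set $M_l(\bar z_l)=M_l(z_l)^*$. We write $\eta_l=|\Im z_l|$ and $\rho_l=|\Im m_l|$, so that the self-consistent density of states is $\rho_l(E)/\pi$. Let $\mathcal N_l$ be its distribution function and $\gamma^l_i=\min\{E:\mathcal N_l(E)=i/N\}$. We call $(i,j)$ a \emph{bulk pair} if $\rho_1(\gamma^1_i)\ge\kappa$ and $\rho_2(\gamma_j^2)\ge\kappa$, where $\kappa>0$ is fixed. Finally, set
\[
\beta=1-\av{M_1M_2^*},\qquad\tb=1-\av{M_1M_2}.
\]

\subsection{First main result: Eigenstate thermalization in Hilbert--Schmidt norm}

\begin{theorem}\label{thm:ETH}
Let Assumption~\ref{ass} hold, let $(i,j)$ be a bulk pair, and take $z_1=\gamma_i^1$, $z_2=\gamma_j^2$. Uniformly in deterministic matrices $A$,
\[
\big|\av{u_i,Av_j}-\av{M_1AM_2^*}\av{u_i,v_j}\big|\prec\frac{\hs A}{\sqrt N}.
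\]
\end{theorem}

The choice $A=I$ gives $|\beta\av{u_i,v_j}|\prec N^{-1/2}$. So the coefficient $\av{M_1AM_2^*}$ may be divided by $1-\beta$ when $|1-\beta|\gtrsim1$, and dropped when $|\beta|\gtrsim1$. This recovers the form of the statement in \cite[Theorem 2.4]{CEHK}.

\subsection{Second main result: Eigenvector decorrelation}

\begin{theorem}\label{thm:decay}
Let Assumption~\ref{ass} hold.

\textnormal{Part 1 [Bulk].} The bound \eqref{eq:new} holds uniformly over bulk pairs $(i,j)$.

\textnormal{Part 2 [Whole spectrum].} Suppose that $\sup_{z\in\HH}\|M_l(z)\|\le C_0$ for $l=1,2$. For arbitrary $i,j$ take $z_1=\gamma_i^1+\ii\eta_1$ and $z_2=\gamma_j^2+\ii\eta_2$, where the local spacings $\eta_l$ solve $N\eta_l\rho_l(z_l)=1$. Then
\begin{equation}\label{eq:whole}
|\av{u_i,v_j}|^2\prec\frac{\Delta^2/N+\eta_1^2+\eta_2^2}{|\beta|^2|\tb|^2}\lesssim\frac1{N\Delta^6}.
\end{equation}
\end{theorem}

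\subsection{Third main result: Gaussian fluctuations}
For a bulk pair, take $z_1=\gamma_i^1$ and $z_2=\gamma_j^2$. If $\beta\ne0$, define
\[
M^A=M_1AM_2^*+\frac{\av{M_1AM_2^*}}\beta M_1M_2^*,\qquad
\sigma(A)=\Big\|M^A+\frac{\av{M_1^*M^A}}{1-\av{M_1^*M_2^*}}(M_2^*-M_1)\Big\|_{\rm hs}.
\]

\begin{theorem}\label{thm:gauss}
Fix $\epsilon>0$ and $p_0\in\mathbf N$, and let Assumption~\ref{ass} hold. Let $(i,j)$ be a bulk pair and $A$ a deterministic matrix, both depending on $N$, such that
\begin{equation}\label{eq:hyp}
\Gamma+|i-j|\ge N^\epsilon,\qquad0<\|M^A\|\le N^{1/2-\epsilon}\sigma(A).
\end{equation}
If $W$ is real, assume that $D_1,D_2,A$ are real. Then, in distribution as $N\to\infty$,
\begin{equation}\label{eq:gauss}
\Big(\frac N{\sigma(A)^2}|\av{u_{i+p},Av_{j+q}}|^2\Big)_{|p|,|q|\le p_0}\Longrightarrow\big(|g_{pq}|^2\big)_{|p|,|q|\le p_0},
\end{equation}
where the $g_{pq}$ are independent standard Gaussians, real if $W$ is real and complex otherwise.

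If $\Gamma\ge N^\epsilon$, then \eqref{eq:gauss} holds with $A=I$ for every bulk pair, and
\begin{equation}\label{eq:var}
s_{ij}:=\frac{\sigma(I)^2}N=\frac1{2N\rho_1\rho_2}\Re\Big(\frac1\beta-\frac1{\tb}\Big)\sim\frac\Gamma{\Gamma^2+(i-j)^2}.
\end{equation}
\end{theorem}

We state the result for the moduli because the phases of eigenvectors are arbitrary. The second condition in \eqref{eq:hyp} is an effective rank condition. Some such condition is natural, since for $A$ of rank one the overlap is a product of two eigenvector components.

\section{Proofs of the main results: Multi-resolvent local law}

We use four known results. In (K1) and (K2) the variance of $\chi_{\rm d}$ need not be one.
\begin{itemize}
\item[(K1)] \emph{Local law} (\cite[Theorem 2.3]{RP}; see \cite{EKS,cusp} for earlier versions). If $|z_l|+\|M_l\|\lesssim1$ and $N\eta_l\rho_l\ge N^\epsilon$, then
\[
|\av{G_l}-m_l|\prec\frac1{N\eta_l},\qquad\max_{x,y}|(G_l-M_l)_{xy}|\prec\sqrt{\frac{\rho_l}{N\eta_l}}.
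\]
\item[(K2)] \emph{Rigidity} (\cite{EKS,AEKS,cusp}; see also \cite[Section 2.1]{RP}). In the bulk $|\lambda_i-\gamma_i^1|\prec1/N$. In the setting of Part 2 of Theorem~\ref{thm:decay}, $|\lambda_i-\gamma_i^1|\prec\eta_1$ for all $i$. Also $\|W\|\le3$ with very high probability.
\item[(K3)] \emph{Global law} (\cite[Proposition 4.1]{CEHK}). Let $z_l$ be bounded, in either half-plane, and at distance at least $4$ from the spectrum of $D_l$. For deterministic $A$ put
\[
\mathcal D=G_1AG_2-M_1AM_2-\frac{\av{M_1AM_2}}{1-\av{M_1M_2}}M_1M_2.
\]
Then $|\av{\mathcal DA'}|\prec\|A\|\|A'\|/N$ and $|\av{x,\mathcal Dy}|\prec\|A\|/\sqrt N$ for deterministic matrices $A'$ and unit vectors $x,y$.
\item[(K4)] \emph{Small gaps.} Let $D_1$ be real if $W$ is real. For a bulk index $i$ and fixed $\omega>0$, $\mathbf P(\lambda_{i+1}-\lambda_i\le N^{-1-\omega})\to0$. This follows from gap universality \cite[Corollary 2.6]{EKS} and the same fact for GOE and GUE.
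\end{itemize}

\subsection{Preliminaries on the stability operator}
Put $\tau_l=1-\hs{M_l}^2\ge0$. For $z_l\in\HH$, the imaginary part of \eqref{eq:MDE} gives
\[
\Im M_l=(\eta_l+\rho_l)M_l^*M_l,\qquad\tau_l=\frac{\eta_l}{\eta_l+\rho_l},\qquad\|M_l\|\le\frac1{\eta_l+\rho_l}.
\]
All spectral parameters below are bounded. Hence $\|M_l^{-1}\|\lesssim1$, which implies $\eta_l\lesssim\rho_l\le1$ and $\tau_l\sim\eta_l/\rho_l$. The following lemma is proved in the appendix. Estimates like (i) also appear in \cite[Proposition 3.1]{CEHK}.

\begin{lemma}[Stability]\label{lem:stab}
Let $z_1,z_2\in\overline\HH$ be bounded.
\begin{itemize}
\item[(i)] $\min\{\Re\beta,\Re\tb\}\gtrsim\Delta^2+\tau_1+\tau_2$ and $2\Re\tb\ge(\rho_1+\rho_2)^2$.
\item[(ii)] If $\rho_1\gtrsim1$, then $|m_1-m_2|\lesssim\hs\Sigma+|z_1-z_2|$. If also $\rho_2\gtrsim1$, then $\|M_1-M_2\|\lesssim\|\Sigma\|+|z_1-z_2|$, and likewise for $\hs\cdot$. If in addition $z_1=z_2=E$ is real, then $|\mathcal N_1(E)-\mathcal N_2(E)|\lesssim\hs\Sigma$. This part does not require $D_1,D_2$ to be traceless.
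\item[(iii)] For a bulk pair and $z_1=\gamma_i^1$, $z_2=\gamma_j^2$, we have $N|\beta|\sim\Gamma+|i-j|$.
\item[(iv)] If $z_l\in\HH$, $\|M_l\|\lesssim1$ and $\Re z_l$ is in the support of the density, then $\tau_l\lesssim\rho_l$.
\end{itemize}
\end{lemma}

For a matrix $B$ put
\[
B^\circ=B-\av{M_1BM_2^*}I.
\]
We call $B$ \emph{balanced} if $\av{M_1^*M_1BM_2^*}=0$. The matrices $Z=M_1^{-1}-(M_2^*)^{-1}$ and $K=\Sigma-z_1+\bar z_2$ satisfy
\begin{equation}\label{eq:K}
M_1ZM_2^*=M_2^*-M_1,\qquad Z^\circ=K=(H_1-z_1)-(H_2-\bar z_2).
\end{equation}
Let
\[
\fb=-\av{M_1^*M_1ZM_2^*}=\overline{\tb}-\tau_1,\qquad\fc=\av{M_1^*M_1M_2^*}.
\]
We say that $z_1,z_2$ are in the \emph{bulk regime} if $\rho_l\gtrsim1$ and $\eta_l\le c_0$ for a small constant $c_0$. There $|\fb|\sim1$ by Lemma~\ref{lem:stab}(i), and every $B$ has a balanced version
\begin{equation}\label{eq:flat}
B^\flat=B+c(B)Z,\qquad c(B)=\frac{\av{M_1^*M_1BM_2^*}}{\fb}=O(\hs B),\qquad(B^\flat)^\circ=B^\circ+c(B)K.
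\end{equation}
In any regime the matrix
\begin{equation}\label{eq:S}
S=\fb I+\fc Z=\fc\Sigma-\av{M_1^*M_1\Sigma M_2^*}I
\end{equation}
is balanced and satisfies $S^\circ=\fb\beta I+\fc K$. The second expression for $S$ holds because $Z-\Sigma$ is a scalar. It shows that $\hs S\lesssim\Delta$ if $\|M_l\|\lesssim1$.

\subsection{Multi-resolvent local law: Proofs of Theorems \ref{thm:ETH} and \ref{thm:decay}}

\begin{theorem}[Local law for balanced observables]\label{thm:LL}
Let Assumption~\ref{ass} hold and let $z_l\in\HH$ satisfy $|z_l|+\|M_l\|\lesssim1$. Suppose that $\psi:=\max_l(N\eta_l\rho_l)^{-1/2}\le N^{-\epsilon}$ for a fixed $\epsilon>0$. Let $B$ be deterministic and balanced, with $\hs{M_1BM_2^*}=1$, and put $Y=\sqrt{\tau_1\tau_2/N}\,G_1B^\circ G_2^*$. Then
\begin{equation}\label{eq:LL}
|\Tr YY^*-1|\prec\psi^{1/8},\qquad\Tr(YY^*)^2\prec\frac{\|B\|^2}N+\psi^{1/8}.
\end{equation}
\end{theorem}

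The proof is in Section~\ref{sec:zigzag}. We record two consequences. First, if $B$ is balanced, $|\lambda_i-z_1|\prec\eta_1$ and $|\mu_j-z_2|\prec\eta_2$, then
\begin{equation}\label{eq:evec}
|\av{u_i,B^\circ v_j}|\prec\eta_1\eta_2\fr{G_1B^\circ G_2^*}\prec\sqrt{N\eta_1\rho_1\eta_2\rho_2}\,\hs B.
\end{equation}
Second, in the bulk regime with $\eta_l\ge N^{-1+\xi}$, every deterministic $B$ satisfies
\begin{equation}\label{eq:bulkLL}
\av{\Im G_1B^\circ\Im G_2(B^\circ)^*}=\eta_1\eta_2\hs{G_1B^\circ G_2^*}^2\prec\hs B^2.
\end{equation}
This follows from \eqref{eq:flat}, because $G_1KG_2^*=G_2^*-G_1$ and $\hs{G_l}^2\prec1/\eta_l$.

\begin{proof}[Proof of Theorem~\ref{thm:ETH}]
Take $z_1=\gamma_i^1+\ii\eta$ and $z_2=\gamma_j^2+\ii\eta$ with $\eta=N^{-1+\xi}$. By \eqref{eq:K} and (K2), $|\av{u_i,Kv_j}|\prec\eta$. Applying \eqref{eq:evec} to $A^\flat$ gives $|\av{u_i,A^\circ v_j}|\prec N^{\xi-1/2}\hs A$. By Lemma~\ref{lem:stab}(ii), moving $z_1,z_2$ to the real axis changes $\av{M_1AM_2^*}$ by $O(\eta\hs A)$.
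\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
Take $\Re z_1=\gamma_i^1$, $\Re z_2=\gamma_j^2$ and $N\eta_l\rho_l=N^\xi$. Applying \eqref{eq:evec} to $S$, and using \eqref{eq:K} and (K2), we obtain
\begin{equation}\label{eq:master}
|\fb\beta|\,|\av{u_i,v_j}|\prec\frac{N^\xi\Delta}{\sqrt N}+\eta_1+\eta_2.
\end{equation}
For a bulk pair, $|\fb|\sim1$, $\eta_l\sim N^{-1+\xi}$, and $\beta$ is within $O(N^{-1+\xi})$ of its value on the real axis. Lemma~\ref{lem:stab}(iii) and $|\av{u_i,v_j}|\le1$ give $(1+\Gamma+|i-j|)|\av{u_i,v_j}|\prec N^\xi\sqrt{1+\Gamma}$. This proves Part 1.

For Part 2 we may replace $\fb$ by $\tb$ in \eqref{eq:master}. Indeed, if $|\tb|\ge2\tau_1$ then $|\fb|\ge|\tb|/2$. Otherwise Lemma~\ref{lem:stab}(iv) gives $|\beta|\le|\tb|+2|\av{\Im M_1M_2^*}|\lesssim\rho_1$, so that $|\beta\tb|\lesssim\rho_1\tau_1\lesssim\eta_1$ and the bound is trivial.

Next we pass to $\xi=0$. The function $\Im w_l\sim\rho_l$ increases with $\eta_l$, since its derivative is $\Re(1-\av{M_l^2})^{-1}>0$. Hence setting $\xi=0$ decreases $\eta_l$ by a factor $O(N^\xi)$. An analytic function $h$ on $\HH$ with $\Re h>0$ satisfies $|h'(z)|\le|h(z)|/\Im z$, by the Schwarz--Pick lemma. This applies to $\beta$ and $\tb$ as functions of $z_1$, and to $\bar\beta$ and $\tb$ as functions of $z_2$. So $|\beta\tb|$ changes by at most a factor $O(N^{4\xi})$, and the first bound in \eqref{eq:whole} follows. The second follows from Lemma~\ref{lem:stab}(i), because $\eta_l^2\sim\tau_l/N$ when $\xi=0$.
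\end{proof}

\subsection{Optimality and possible extensions}\label{sec:opt}
By \cite[Proposition A.1]{CEHK}, the bound in \cite[Theorem 2.6]{CEHK} is comparable to $\min\{1,(N|\beta|)^{-1}\}$. Lemma~\ref{lem:stab}(iii) turns this into \eqref{eq:old}. Theorem~\ref{thm:gauss} shows that for $\Gamma\ge N^\epsilon$ the bound \eqref{eq:new} can be improved only in the factor hidden in $\prec$. We do not prove a lower bound or a limit law outside the bulk, nor a limit law for $\av{u_i,v_j}$ when $\Gamma\sim1$. The exponent $1/8$ in \eqref{eq:LL} is not optimized.

\section{Zigzag strategy: Proof of Theorem \ref{thm:LL}}\label{sec:zigzag}

In this section we rename $\bar z_2,M_2^*,G_2^*$ as $z_2,M_2,G_2$. Since $M_1-M_1^*$ is a multiple of $M_1^*M_1$, the balance condition becomes
\begin{equation}\label{eq:bal}
\av{M_1BM_2}=\av{M_1^*BM_2}=:\fa.
\end{equation}
Note that $|\fa|+\hs B\lesssim1$.

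Fix a small constant $t_0>0$. Let $\widehat W$ be obtained by multiplying the entries $W_{ab}$, $a\le b$, by independent variables that equal $t_0^{-3/2}$ with probability $t_0^3$ and vanish otherwise. Then $\widehat W$ satisfies Assumption~\ref{ass}. Let $\mathcal B_t$ be an independent Hermitian Brownian motion whose entries at time one have the same second moments as those of $W$. For $t\in[t_0,1]$ put
\begin{gather*}
W_t=\sqrt{t_0}\,\widehat W+\mathcal B_{t-t_0},\qquad z_{l,t}=w_l-tm_l,\qquad A_t=B-t\fa,\\
G_{l,t}=(W_t+D_l-z_{l,t})^{-1},\qquad X_t=G_{1,t}A_tG_{2,t}.
\end{gather*}
The entries of $W_1$ and $W$ have the same moments up to order three, including mixed moments of real and imaginary parts. Also $z_{l,1}=z_l$ and $A_1=B^\circ$. The deterministic approximation of $G_{l,t}$ is $M_l$ for every $t$. Define
\[
\eta_{l,t}=|\Im z_{l,t}|=\eta_l+(1-t)\rho_l,\qquad\tau_{l,t}=\frac{\eta_{l,t}}{\eta_l+\rho_l}\sim\frac{\eta_{l,t}}{\rho_l},\qquad\theta_t=\frac1{\tau_{1,t}}+\frac1{\tau_{2,t}}.
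\]
Directly from these definitions,
\begin{equation}\label{eq:scales}
\frac{\dot\tau_{l,t}}{\tau_{l,t}}=-\frac{\rho_l}{\eta_{l,t}},\qquad\int_{t_0}^1\theta_t\,\dif t\lesssim\log N,\qquad\frac1{\eta_{l,t}}\lesssim\psi\sqrt{N\theta_t},\qquad\frac{\theta_t}N\lesssim\psi^2.
\end{equation}
We follow the matrices
\[
Y_t^{L,R}=\frac{LX_tR}{\sqrt N},\qquad L\in\{\sqrt{\tau_{1,t}}\}\cup\{e_xe_x^*\}_{x\le N},\qquad R\in\{\sqrt{\tau_{2,t}}\}\cup\{e_ye_y^*\}_{y\le N},
\]
and write $Y_t$ when both $L$ and $R$ are scalars. The other choices control the rows, columns and entries of $X_t$, which are needed in the zag step.

\subsection{Input global laws}
The distance from $w_l$ to the spectrum of $D_l$ is $\|M_l\|^{-1}\gtrsim1$, and $|m_l|\le1$. We can therefore choose $t_0$ so that $z_{l,t_0}$ is at distance at least $5\sqrt{t_0}$ from this spectrum. Then $\|G_{l,t_0}\|\lesssim1$ with very high probability. After rescaling by $\sqrt{t_0}$, (K3) applies within distance $\sqrt{t_0}$ of $z_{l,t_0}$ and $\bar z_{l,t_0}$. Put
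\[
\phi_t^+=\sqrt{N\tau_{1,t}\tau_{2,t}}\,\big(\av{G_{1,t}A_tG_{2,t}}-\fa\big),
\]
and define $\phi^-_t$ in the same way with $G_{1,t}^*$ in place of $G_{1,t}$.

\begin{lemma}\label{lem:init}
At $t=t_0$ we have, with very high probability, $\hs{X_t}\lesssim1$ and $\Tr(Y_tY_t^*)^2\lesssim\|B\|^2/N$. Moreover $|\phi^\pm_t|\prec1$ and $|\Tr Y_tY_t^*-1|\prec N^{-1/4}$.
\end{lemma}

\begin{proof}
The first two bounds follow from $\|G_{l,t}\|\lesssim1$. By \eqref{eq:bal}, the deterministic approximations of $\av{G_{1,t}A_tG_{2,t}}$ and $\av{G^*_{1,t}A_tG_{2,t}}$ both equal $\fa$. Since $\|A_t\|\lesssim\sqrt N$, (K3) gives $|\phi_t^\pm|\prec1$.

Let $\mathcal D$ be the error in the rescaled (K3) with $A=A_t$. Split the singular value decomposition of $A_t^*$ at the level $N^{1/4}$. The lower part has operator norm at most $N^{1/4}$, and the upper part has trace norm $O(N^{3/4})$. The averaged law for the first part and the isotropic law for the second give $|\av{\mathcal DA_t^*}|\prec N^{-1/4}$. By a net argument this holds simultaneously for all spectral parameters in the above neighbourhoods. By Cauchy's estimate it also holds for the divided differences between $z_{l,t}$ and $\bar z_{l,t}$, taken in both variables.

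Now $\Tr Y_tY_t^*$ is $\tau_{1,t}\tau_{2,t}$ times this double divided difference of $\av{G_1A_tG_2A_t^*}$. For $M_l'\in\{M_l,M_l^*\}$, expanding $A_t=B-t\fa$ shows that the deterministic term is
\begin{multline*}
\av{M_1'A_tM_2'A_t^*}+\frac{t\av{M_1'A_tM_2'}\av{M_2'A_t^*M_1'}}{1-t\av{M_1'M_2'}}\\
=\av{M_1'BM_2'B^*}-t|\fa|^2+\frac{t(\av{M_1'BM_2'}-\fa)(\av{M_2'B^*M_1'}-\bar\fa)}{1-t\av{M_1'M_2'}}.
\end{multline*}
By \eqref{eq:bal}, the last term vanishes for all four choices. Since $\tau_{l,t}(M_l-M_l^*)/(z_{l,t}-\bar z_{l,t})=M_l^*M_l$, the main term of $\Tr Y_tY_t^*$ is $\hs{M_1BM_2}^2=1$.
\end{proof}

\subsection{Zig step: Conservation along the characteristic flow}

\begin{proposition}\label{prop:zig}
Uniformly in $L,R$, the quantities $\fr{Y_t^{L,R}}^2$ and $\Tr(Y_tY_t^*)^2$ change by $O_\prec(\psi)$ on $[t_0,1]$.
\end{proposition}

\begin{proof}
We omit $t$ from $G_l,X,Y,\tau_l,\theta$. We have $\dif W\,P\,\dif W=\mathcal S[P]\dif t$ with $\mathcal S[P]=\av P+N^{-1}\mathcal T[P]$. Here $\mathcal T=0$ in the complex case and $\mathcal T[P]=P^{\mathsf T}-\operatorname{diag}P$ in the real case. Thus $\|\mathcal T[P]\|\le2\|P\|$, $\fr{\mathcal T[P]}\le\fr P$, and
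\begin{equation}\label{eq:ito}
\Tr(P\,\dif W\,P'\,\dif W)=\frac1N\big(\Tr P\Tr P'+O(\fr P\fr{P'})\big)\dif t.
\end{equation}
The quadratic variation of $\Tr(P\,\dif W)$ has rate at most $2\fr P^2/N$. Martingales are bounded throughout by the Burkholder--Davis--Gundy inequality. With $\mathcal E_l=\mathcal S[G_l]-m_l$, It\^o's formula gives
\begin{align}
\dif G_l&=-G_l\,\dif W\,G_l+G_l\mathcal E_lG_l\,\dif t,\label{eq:dG}\\
\dif X&=-G_1\,\dif W\,X-X\,\dif W\,G_2+\big(G_1\mathcal E_1X+X\mathcal E_2G_2+G_1(\mathcal S[X]-\fa)G_2\big)\dif t.\label{eq:dX}
\end{align}
We also use a pathwise estimate. Suppose that $\dif\phi=h\phi\,\dif t+\dif J$ with $J_{t_0}=0$, $\int(\Re h)_+\lesssim1$ and $\int|h|\lesssim\log N$. Variation of constants for $\phi-J$ gives
\begin{equation}\label{eq:duh}
\sup_t|\phi_t|\lesssim|\phi_{t_0}|+(\log N)\sup_t|J_t|.
\end{equation}

\emph{Step 1: single resolvents.} Let $\xi<\epsilon/2$ and let $C_1$ be large. Stop the process when, for some $l$,
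\[
|\av{G_l}-m_l|\ge\frac{N^\xi}{N\eta_{l,t}}\qquad\text{or}\qquad\max_x|\Im(G_l)_{xx}|\ge C_1\rho_l.
\]
At time $t_0$ we have $|\av{G_l}-m_l|\prec1/(N\rho_l)$ by (K1), and $|\Im(G_l)_{xx}|\le\eta_{l,t_0}\|G_l\|^2\le C_1\rho_l/2$. Before the stopping time, the Ward identity and \eqref{eq:scales} give
\begin{equation}\label{eq:single}
\hs{G_l}^2=\frac{\rho_l}{\eta_{l,t}}+O(N^\xi\psi^2\theta),\qquad\|G_le_x\|^2=\|G_l^*e_x\|^2\lesssim\frac1{\tau_l},\qquad\|\mathcal E_l\|\lesssim\frac{N^\xi}{N\eta_{l,t}}.
\end{equation}
Apply \eqref{eq:duh} to $\phi=\tau_l(\av{G_l}-m_l)$, for which
\[
h=\av{G_l^2}-\rho_l/\eta_{l,t},\qquad\dif J=-\tau_l\av{G_l^2\dif W}+\tau_lN^{-1}\av{G_l\mathcal T[G_l]G_l}\dif t.
\]
The conditions on $h$ follow from \eqref{eq:single}. The drift of $J$ is $O(\theta/(N\rho_l))$, and its quadratic variation has rate $O(\theta/(N\rho_l)^2)$. Hence $|\av{G_l}-m_l|\prec1/(N\eta_{l,t})$. By \eqref{eq:dG}, $(G_l)_{xx}$ has drift $O(N^\xi\rho_l\psi^2\theta)$ and quadratic variation of rate $O(\rho_l^2\psi^2\theta)$, so it changes by $O_\prec(\rho_l\psi)$. Thus, with very high probability, the process is not stopped and \eqref{eq:single} holds on $[t_0,1]$.

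\emph{Step 2: the balance condition persists.} By Lemma~\ref{lem:init}, $\max_{L,R}\fr{Y^{L,R}}^2\le C_2$ at time $t_0$. Now also stop the process when this maximum reaches $C_2+1$. Until then $\tau_1\tau_2\hs X^2\lesssim1$. By \eqref{eq:dX}, $\dif\phi^+=h\phi^+\dif t+\dif J$ with
\begin{gather*}
h=\av{G_1G_2}-\frac12\Big(\frac{\rho_1}{\eta_{1,t}}+\frac{\rho_2}{\eta_{2,t}}\Big),\\
\frac{\dif J}{\sqrt{N\tau_1\tau_2}}=-\av{(XG_1+G_2X)\dif W}+\av{G_1\mathcal E_1X+X\mathcal E_2G_2+N^{-1}G_1\mathcal T[X]G_2}\dif t.
\end{gather*}
The conditions on $h$ hold because $2|\av{G_1G_2}|\le\hs{G_1}^2+\hs{G_2}^2$. By Cauchy--Schwarz, \eqref{eq:scales} and \eqref{eq:single}, $J$ has drift $O_\prec(\psi\theta)$ and quadratic variation of rate $O(\psi^2\theta)$. The same argument applies to $\phi^-$, since $\hs{G_1^*A_tG_2}=\hs X$. Therefore
\begin{equation}\label{eq:phi}
|\phi^\pm_t|\prec1
\end{equation}
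up to the stopping time.

\emph{Step 3: Frobenius norms.} Fix $L,R$ and put
\[
Q_1=\tau_1^{-1/2}LG_1,\quad Q_2=\tau_2^{-1/2}G_2R,\quad Y'=\sqrt{\tau_1/N}\,XR,\quad Y''=\sqrt{\tau_2/N}\,LX.
\]
Both $Y'$ and $Y''$ belong to our family, so their Frobenius norms are bounded. By \eqref{eq:scales} and \eqref{eq:single},
\begin{equation}\label{eq:Q}
\|Q_l\|\lesssim\psi\sqrt{N\theta},\qquad\fr{Q_l}\lesssim\sqrt{N\theta}.
\end{equation}
If $L$ has rank one then $\fr{Q_1}=\|Q_1\|$, and similarly for $R$. Let $\alpha$ be the sum of $\rho_1/\eta_{1,t}$, if $L$ is scalar, and $\rho_2/\eta_{2,t}$, if $R$ is scalar. Then \eqref{eq:dX} reads
\begin{equation}\label{eq:dY}
\dif Y^{L,R}=-Q_1\,\dif W\,Y'-Y''\,\dif W\,Q_2-\frac\alpha2Y^{L,R}\dif t+\mathcal F\,\dif t,
\end{equation}
where $\mathcal F=Q_1\mathcal E_1Y'+Y''\mathcal E_2Q_2+N^{-1}Q_1(\phi^++\mathcal T[Y])Q_2$. By \eqref{eq:single}--\eqref{eq:Q}, $\fr{\mathcal F}\prec\psi\theta$. By \eqref{eq:ito}, the It\^o correction for $\fr{Y^{L,R}}^2$ is
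\begin{equation}\label{eq:corr}
\frac{\fr{Q_1}^2\fr{Y'}^2}N+\frac{\fr{Q_2}^2\fr{Y''}^2}N+\frac2N\Re\big[\Tr(Y'Q_2^*)\Tr((Y'')^*Q_1)\big]+O(\psi\theta).
\end{equation}
If $L$ has rank one, the first term is $O(\psi^2\theta)$. If $L$ is scalar, it equals $\hs{G_1}^2\fr{Y^{L,R}}^2$, and by \eqref{eq:single} it cancels the corresponding part of $-\alpha\fr{Y^{L,R}}^2$ up to $O_\prec(\psi^2\theta)$. The second term is treated in the same way. The third is $O(\psi\theta)$ by Cauchy--Schwarz if $L$ or $R$ has rank one. If both are scalar, we use \eqref{eq:phi}:
\[
|\Tr(G_1^*Y)|=\frac{|\phi^+-\phi^-|}{2\eta_{1,t}}\prec\psi\sqrt{N\theta},\qquad|\Tr(YG_2^*)|\lesssim\sqrt{N\theta}.
\]
In all cases $\fr{Y^{L,R}}^2$ has drift $O_\prec(\psi\theta)$. Its quadratic variation has rate $O(\psi^2\theta)$, by \eqref{eq:Q}. Hence it changes by $O_\prec(\psi)$, and with very high probability the process is not stopped.

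\emph{Step 4: the fourth power.} Take $L,R$ scalar, so that $Q_l=G_l$ and $Y'=Y''=Y$. The It\^o correction for $\Tr(YY^*)^2$ is a sum of terms \eqref{eq:ito}. In each of them the words $P,P'$ together contain two resolvents and four factors $Y$ or $Y^*$. A word with no factor $Y^{(*)}$ is $G_lG_l^*$. The main parts of these terms add up to $2(\hs{G_1}^2+\hs{G_2}^2)\Tr(YY^*)^2$, which cancels the drift $-2\alpha\Tr(YY^*)^2$ up to $O_\prec(\psi^2\theta)$.

In the remaining main parts, a word with at least two factors $Y^{(*)}$ has trace bounded by the operator norms of its resolvents. At most one of the two words has exactly one factor $Y^{(*)}$. Such a word contains a resolvent, because $Y$ and $Y^*$ alternate, and its trace costs one Frobenius norm of a resolvent. The error terms $\fr P\fr{P'}$ also cost at most one such norm. So all these terms are $O(N^{-1}\max_l\|G_l\|\max_l\fr{G_l})=O(\psi\theta)$. The term $\mathcal F$ and the martingale are bounded as in Step 3.
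\end{proof}

\subsection{Zag step: Removing the Gaussian component}
Now fix $t=1$ and regard $X$ and $Y^{L,R}$ as functions of the Wigner matrix. Let $\mathcal Y$ be the family consisting of all $Y^{L,R}$ and of the vector $Y^{\rm d}=\psi^{-1/2}N^{-1}(X_{xx})_{x\le N}$. Put $\Psi=1+\max_{\mathsf Y\in\mathcal Y}\fr{\mathsf Y}$. Lemma~\ref{lem:init} and Proposition~\ref{prop:zig} give \eqref{eq:LL} for the ensemble $W_1$. They also give $\Psi\prec1$ for $W_1$. For the member $Y^{\rm d}$ this follows by averaging over $L=R=e_xe_x^*$, which yields $N^{-2}\sum_x|X_{xx}|^2\prec N^{-1}+\psi\lesssim\psi$.

For $\vartheta\in[0,1]$ let $W^\vartheta$ be the Wigner matrix whose entry laws are the mixtures of those of $W$ and $W_1$, with weights $\vartheta$ and $1-\vartheta$. Let $F$ be a smooth function that, together with its derivatives up to order four, is bounded by a power of $N$. Differentiate the product measure and Taylor expand in each entry around zero. Since three moments match,
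\begin{equation}\label{eq:interp}
\Big|\frac{\dif}{\dif\vartheta}\E F(W^\vartheta)\Big|\lesssim\frac1{N^2}\sum_{a\le b}\E\sup_V|\partial^4F(W^\vartheta+V)|+N^{-D}
\end{equation}
for every $D$. Here $V$ ranges over Hermitian matrices supported on the entries $(a,b),(b,a)$ with $\|V\|\le N^{-1/4}$. The symbol $\partial^k$ stands for the derivatives of order $k$ in the real and imaginary parts of this entry.

We claim that with very high probability, for all $\mathsf Y\in\mathcal Y$ and $1\le k\le4$,
\begin{equation}\label{eq:der}
\sup_V\fr{\partial^k\mathsf Y(W^\vartheta+V)}\le\delta_{ab}\Psi,\qquad\text{where}\quad\delta_{ab}\lesssim1,\quad\frac1{N^2}\sum_{a\le b}\delta_{ab}\lesssim\psi^{1/2}.
\end{equation}
Here $\Psi$ is evaluated at $W^\vartheta$, and $\delta_{ab}$ may depend on $\mathsf Y$ and $W^\vartheta$.

Let $P$ be the projection onto the span of $e_a,e_b$. By (K1), $|(G_l)_{xy}|\lesssim1$ and $\|G_le_x\|^2=\|G_l^*e_x\|^2\lesssim1/\tau_l$. Hence $\|LG_1P\|+\|PG_2R\|\lesssim1$. The resolvent identity gives
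\[
X(W^\vartheta+V)=(1-G_1\Theta_1)X(1-\Theta_2G_2),\qquad\Theta_l=V(1+PG_lPV)^{-1}=P\Theta_lP,
\]
where $G_l$ and $X$ are evaluated at $W^\vartheta$. The matrices $\Theta_l$ and their derivatives are bounded. Therefore
\[
\fr{\partial^kY^{L,R}}^2\lesssim\frac1N\big(\fr{PXR}^2+\fr{LXP}^2+\fr{PXP}^2\big)\lesssim\Psi^2.
\]
The average of the middle expression over $a,b$ is at most a constant times
\[
\Big(\frac1{N\tau_1}+\frac1{N\tau_2}+\psi+\frac1{N^2\tau_1\tau_2}\Big)\Psi^2\lesssim\psi\Psi^2,
\]
where the term $\psi$ comes from the diagonal entries of $PXP$, which are controlled by $Y^{\rm d}$. Finally, $|\partial^kX_{xx}|\lesssim\sqrt N\Psi(\|e_x^*G_1P\|+\|PG_2e_x\|)$. Summing the squares over $x$ gives $\|\partial^kY^{\rm d}\|^2\lesssim\psi\Psi^2$. This proves \eqref{eq:der}.

Apply \eqref{eq:interp} to $F=1+\sum_{\mathsf Y}\fr{\mathsf Y}^{2p}$ with an integer $p\ge8$. By \eqref{eq:der}, H\"older's inequality and $|\mathcal Y|\lesssim N^2$,
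\[
\Big|\frac{\dif}{\dif\vartheta}\E F\Big|\lesssim1+\psi^{1/2}\,\E\Big[\Psi^8\sum_{\mathsf Y}\big(\fr{\mathsf Y}+N^{-1/4}\Psi\big)^{2p-8}\Big]\lesssim1+\psi^{1/2}N^{8/p}\,\E F.
\]
For all large $p$, Gronwall's lemma gives $\E F\lesssim N^3$. Hence $\Psi\prec1$ uniformly in $\vartheta$.

Now let $\mathcal R$ be $\Tr YY^*-1$ or $\Tr(YY^*)^2$. Then $|\partial^k\mathcal R|\prec\delta_{ab}$ by \eqref{eq:der}. By \eqref{eq:interp} and Young's inequality,
\[
\Big|\frac{\dif}{\dif\vartheta}\E\mathcal R^{2p}\Big|\lesssim N^\xi\psi^{1/2}\,\E\big(|\mathcal R|+N^{-1/4}\big)^{2p-4}\lesssim\E\mathcal R^{2p}+(N^\xi\psi^{1/8})^{2p}.
\]
Gronwall's lemma transfers \eqref{eq:LL} from $W_1$ to $W$. This proves Theorem~\ref{thm:LL}.\qed

\section{Gaussian fluctuations: Proof of Theorem \ref{thm:gauss}}

We prove \eqref{eq:gauss} under \eqref{eq:hyp}. The statements about $A=I$ are checked in the appendix.

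\subsection{Reduction and a priori bounds}
Put $E_1=\gamma_i^1$ and $E_2=\gamma_j^2$. We may assume that $\epsilon<1/10$ and $\sigma(A)=1$. At $z_l=E_l$ let
\[
B_0=A+\av{M_1AM_2^*}/\beta,\qquad B=B_0^\flat,\qquad\hA=B^\circ=A+c(B_0)K.
\]
Here we used $B_0^\circ=A$. Since $M_1B_0M_2^*=M^A$, we have
\begin{equation}\label{eq:B}
\hs{M_1BM_2^*}=1,\qquad|c(B_0)|+\|B\|\lesssim N^{1/2-\epsilon}.
\end{equation}
The matrices $B$ and $\hA$ are fixed from now on. By \eqref{eq:K} and (K2), replacing $A$ by $\hA$ changes $\sqrt N\av{u_{i+p},Av_{j+q}}$ by $O_\prec(N^{-\epsilon})$. It therefore suffices to find the limit law of
\[
\mathbf X(H_1,H_2)=\big(N|\av{u_{i+p},\hA v_{j+q}}|^2\big)_{|p|,|q|\le p_0}.
\]

Let $n=N^\omega$, where $\omega>0$ is a sufficiently small multiple of $\epsilon$, and let $t=n/N$. Let $U_1,U_2$ be independent GOE or GUE matrices, in the symmetry class of $W$ and independent of it. Define
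\[
H_{l,s}=\sqrt{1-s}\,W+\sqrt s\,U_l+D_l\quad(0\le s\le t),\qquad H_l'=\sqrt{1-t}\,W+D_l.
\]
For a pair of Hermitian matrices $(H_1,H_2)$ put $T_l=(1+N|H_l-E_l|)^{-1}$. If $\|H_l\|\lesssim1$ and $1/N\le\eta_0\le c_0/2$, the spectral theorem gives
\begin{equation}\label{eq:dyadic}
T_l\lesssim\eta_0\sum_{\eta\in[\eta_0,c_0]\text{ dyadic}}\Im(H_l-E_l-\ii\eta)^{-1}.
\end{equation}

\begin{lemma}\label{lem:apriori}
For the pair $(H_{1,s},H_{2,s})$, uniformly in $s\le t$,
\begin{equation}\label{eq:ap}
\max_x(T_l)_{xx}\prec\frac1N,\qquad N\Tr(T_1\hA T_2\hA^*)\prec n,\qquad\Tr(T_1T_2)\prec N^{-\epsilon}.
\end{equation}
For the pair $(H_1',H_2')$,
\begin{equation}\label{eq:ap'}
\Tr T_l\prec1,\qquad N\Tr(T_1\hA T_2\hA^*)\prec1,
\end{equation}
and this remains true if the energies in $T_1,T_2$ are shifted by at most $N^{-2/3}$.
\end{lemma}

\begin{proof}
The first bounds in \eqref{eq:ap} and \eqref{eq:ap'} follow from (K1) and \eqref{eq:dyadic} with $\eta_0=N^{-1+\xi}$.

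Consider deformations and energies within distance $\delta=o(1)$ of $D_l$ and $E_l$, and imaginary parts $\eta_l\in[N^{-1+\xi},c_0]$. By Lemma~\ref{lem:stab}(ii) these data are in the bulk regime, and the matrix $B^\circ$ formed with them differs from $\hA$ by a scalar of size $O(\delta+\eta_1+\eta_2)$. Since $\av{\Im G_1\Im G_2}\prec1/(\eta_1+\eta_2)$, \eqref{eq:bulkLL} gives
\[
\av{\Im G_1\hA\,\Im G_2\hA^*}\prec1+N\delta^2.
\]
After division by $\sqrt{1-t}$, the pair $H'_l$ is of this form with $\delta\lesssim N^{-2/3}$. After conditioning on $U_1,U_2$ and division by $\sqrt{1-s}$, so is the pair $H_{l,s}$, with $\delta\lesssim\sqrt t$. Together with \eqref{eq:dyadic} this proves the bounds involving $\hA$.

Under the same conditioning, and after the traces of the new deformations are subtracted, $\sqrt\Gamma$ changes by $O(\sqrt n)$. Pairs $(k,r)$ with $|k-i|,|r-j|\le N^\epsilon/10$ are bulk pairs for the new deformations, by Lemma~\ref{lem:stab}(ii). By \eqref{eq:new} and \eqref{eq:hyp}, their squared overlaps are $O_\prec(N^{-\epsilon})$. So they contribute $O_\prec(N^{-\epsilon}\Tr T_1\Tr T_2)$ to $\Tr(T_1T_2)$. For every other pair, (K2) shows that one of the two corresponding eigenvalues of $T_1,T_2$ is $O(N^{-\epsilon})$. These pairs contribute $O(N^{-\epsilon}(\Tr T_1+\Tr T_2))$.
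\end{proof}

\subsection{Adding independent Gaussian components}

\begin{proposition}\label{prop:decouple}
For smooth compactly supported $\varphi$,
\[
\E\varphi(\mathbf X(H_{1,t},H_{2,t}))-\E\varphi(\mathbf X(H_{1,0},H_{2,0}))\to0.
\]
\end{proposition}

\begin{proof}
For a matrix with eigenvalues $\lambda_r$ put $\fq_k=N^{-2}\sum_{r\ne k}(\lambda_r-\lambda_k)^{-2}$. Let $0\le\chi\le1$ be smooth, equal to one on $[0,1]$ and to zero on $[2,\infty]$. Define
\[
F(H_1,H_2)=\varphi(\mathbf X)\prod_{|p|\le p_0}\chi\big(\fq_{i+p}(H_1)/n^2\big)\,\chi\big(\fq_{j+p}(H_2)/n^2\big).
\]
This function is smooth, and its derivatives are bounded by powers of $N$. We show that $\E F(H_{1,s},H_{2,s})$ changes by $o(1)$ on $[0,t]$, also when $\varphi\equiv1$. This suffices. Indeed, by (K2) and (K4) the product of the cutoffs tends to one in probability at $s=0$, and the case $\varphi\equiv1$ gives the same at $s=t$.

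Let $\partial^l_V$ be the derivative in $H_l$ in the direction $V$. Differentiate in $s$, integrate by parts in $U_1,U_2$, and expand to second order in each entry of $W$. Let $\E_V$ be the expectation over a further independent GOE or GUE matrix $V$. The Gaussian matrices contribute $\frac12\E_V[(\partial_V^1)^2+(\partial_V^2)^2]F$, and the main contribution of $W$ is $-\frac12\E_V(\partial_V^1+\partial_V^2)^2F$. Thus
\begin{equation}\label{eq:dF}
\frac{\dif}{\dif s}\E F=-\E\,\E_V\partial_V^1\partial_V^2F+O\big(\sqrt N\,\E\mathcal M+1\big).
\end{equation}
Here $\mathcal M$ bounds the second and third derivatives of $F$ in a single entry, varied in both matrices at once, over all changes of that entry by at most $N^{-1/4}$. The second derivatives account for the different diagonal variances of $W$ and GOE.

To estimate derivatives, suppose that a pair lies in the support of $F$, that it satisfies the first two bounds in \eqref{eq:ap}, and that the eigenvalues with indices $i+p$ and $j+p$ are within $O_\prec(1/N)$ of $E_1$ and $E_2$. Let $\lambda_k$ be one of them, with spectral projection $\Pi_k$. Fix the circle of radius $1/(4nN)$ around its current value $\zeta_0$. For all nearby matrices,
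\begin{gather*}
\Pi_k=-\frac1{2\pi\ii}\oint G_l(\zeta)\,\dif\zeta,\qquad\lambda_k-\zeta_0=-\frac1{2\pi\ii}\oint(\zeta-\zeta_0)\Tr G_l(\zeta)\,\dif\zeta,\\
\fq_k=\frac1{2\pi\ii N^2}\oint\frac{\Tr G_l(\zeta)}{(\zeta-\lambda_k)^2}\,\dif\zeta.
\end{gather*}
On the circle, $G_l=NT_l^{1/2}\widehat G_lT_l^{1/2}$ with $\|\widehat G_l\|\prec n$. With $V_l=NT_l^{1/2}VT_l^{1/2}$ we get
\[
(\partial_V^l)^dG_l=(-1)^dd!\,NT_l^{1/2}\widehat G_l(V_l\widehat G_l)^dT_l^{1/2}.
\]
The components of $\mathbf X$ are $N\Tr(\Pi_{i+p}(H_1)\hA\,\Pi_{j+q}(H_2)\hA^*)$. We have $\fr{T_l}\le\Tr T_l\prec1$ and $\fr{\sqrt NT_1^{1/2}\hA T_2^{1/2}}^2\prec n$. Inserting the last display into the contour integrals and using the chain rule gives two facts, with an absolute constant $C$.
\begin{itemize}
\item[(a)] If $V$ is a coordinate direction, then $\|V_l\|\prec1$. Hence the entrywise derivatives of $F$ up to order three are $O_\prec(n^C)$.
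\item[(b)] For general $V$, $\partial_V^1\partial_V^2F$ is a linear combination, of total weight $O_\prec(n^C)$, of terms $\Tr(C_1V_1)\Tr(C_2V_2)$ and $\Tr(C_1V_1C_2V_2)$. The matrices $C_l$ do not depend on $V$, and $\fr{C_l}\le1$.
\end{itemize}

The assumed bounds hold for $(H_{1,s},H_{2,s})$ by Lemma~\ref{lem:apriori} and (K2). They survive a change $V$ of one entry by at most $N^{-1/4}$. For the eigenvalue locations this follows from interlacing. For the other bounds, note that $|G_l(E_l+\ii\eta)|\lesssim NT_l$ for $\eta\ge1/N$, and that $\|V_l\|\prec N^{-1/4}$. The Neumann series shows that the perturbed resolvent has imaginary part $\lesssim NT_l$. By \eqref{eq:dyadic}, the perturbed $T_l$ is then $\lesssim(\log N)T_l$. So (a) gives $\mathcal M\prec n^C$.

For GUE, $\E_V\Tr(PV)\Tr(P'V)=N^{-1}\Tr PP'$ and $\E_V\Tr(PVP'V)=N^{-1}\Tr P\Tr P'$. For GOE, both formulas have the additional term $N^{-1}\Tr P(P')^{\mathsf T}$, and in this case $T_l^{\mathsf T}=T_l$. When we apply these formulas to (b), each resulting term contains two factors $T_1^{1/2}T_2^{1/2}$ or $T_2^{1/2}T_1^{1/2}$. It is thus bounded by $N\fr{T_1^{1/2}T_2^{1/2}}^2=N\Tr(T_1T_2)\prec N^{1-\epsilon}$. Integrating \eqref{eq:dF} over $[0,t]$ gives a total change of at most $N^\xi n^{C+1}(N^{-\epsilon}+N^{-1/2})$, which tends to zero for small $\omega$.
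\end{proof}

\subsection{The central limit theorem}
We have $H_{l,t}=H_l'+\sqrt t\,U_l$. Let $(\lambda_k',u_k')$ and $(\mu_r',v_r')$ be the eigenpairs of $H_1'$ and $H_2'$. Let $x^p$ be the $(i+p)$-th eigenvector of $H_{1,t}$ written in the basis $(u_k')$, and let $y^q$ be the $(j+q)$-th eigenvector of $H_{2,t}$ written in the basis $(v_r')$. In the real case all eigenvectors are chosen real. By a \emph{sign} we mean a uniform variable on $\{\pm1\}$ in the real case and on the unit circle in the complex case. We multiply each $x^p$ and $y^q$ by an independent sign.

Given $W$, the families $(x^p)$ and $(y^q)$ are independent. The $x^p$ are eigenvectors of $\Lambda+\sqrt t\,U$, where $\Lambda=\operatorname{diag}(\lambda_k')$ and $U$ is GOE or GUE. Their joint law is thus invariant under $x_k^p\mapsto\varepsilon_kx_k^p$ with independent signs $\varepsilon_k$. The same holds for the $y^q$.

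Put $n_1=n^{1.01}$ and
\[
\mathcal I=\{k:|\lambda_k'-E_1|\le n_1/N\},\qquad\mathcal J=\{r:|\mu_r'-E_2|\le n_1/N\}.
\]
Divide each of the two energy windows into equal intervals of length $\sim n^{1/4}/N$. This divides $\mathcal I$ and $\mathcal J$ into \emph{blocks}. By (K2) and Lemma~\ref{lem:stab}(ii), an interval $\mathsf I$ in the $l$-th window contains $(1+o(1))N|\mathsf I|\rho_l(E_l)/\pi$ eigenvalues with very high probability. Define the matrix
\[
\mathcal A=\big(\sqrt N\av{u_k',Av_r'}\big)_{k\in\mathcal I,\,r\in\mathcal J},
\]
which is real in the real case. By \eqref{eq:K} for the pair $H_l'$ and by \eqref{eq:B}, replacing $A$ by $\hA$ changes its entries by $O(n_1N^{-\epsilon})=O(n^{-10})$. This is negligible in what follows.

\begin{lemma}\label{lem:A}
We have $\max_{k,r}|\mathcal A_{kr}|\prec1$ and $\Tr(\mathcal A\mathcal A^*)^2\prec n^{3.98}$. With very high probability, the average of $|\mathcal A_{kr}|^2$ over a product of two blocks is $1+o(1)$, uniformly in the blocks.
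\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:ap'} on a net of energies of spacing $1/N$.

Take energies in the two windows and a common imaginary part $\eta\in[n^{1/8}/N,n_1/N]$. After division by $\sqrt{1-t}$, the data differ from $(D_l,E_l)$ by $O(n_1/N)$. Since $B$ is balanced for $(D_l,E_l)$, for the new data we have $c(B)=O(n_1/N)$ and $\|(B^\flat)^\circ-\hA\|\lesssim n_1/N$. Replacing $(B^\flat)^\circ$ by $\hA$ changes $Y$ by $O_\prec(n_1N^{-1/2})$ in Frobenius norm. Hence \eqref{eq:LL} holds for $Y=\sqrt{\tau_1\tau_2/N}\,G_1\hA G_2^*$, and by a net argument it holds for all these energies simultaneously.

For $\eta=n_1/N$, restricting $Y$ to the windows gives
\[
\Tr(\mathcal A\mathcal A^*)^2\prec n_1^4\big(N^{-2\epsilon}+n_1^{-1/16}\big)\lesssim n^{3.98}.
\]
For $\eta=n^{1/8}/N$ we get $\av{\Im G_1\hA\,\Im G_2\hA^*}=\rho_1(E_1)\rho_2(E_2)+o(1)$. Integrate this over a product $\mathsf I\times\mathsf J$ of two intervals, with blocks $I,J$. If $h_{\mathsf I}$ is the Poisson smoothing of $\mathbf 1_{\mathsf I}$ on the scale $\eta$, the result is
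\[
N\sum_{k,r=1}^Nh_{\mathsf I}(\lambda_k')h_{\mathsf J}(\mu_r')|\av{u_k',\hA v_r'}|^2=(1+o(1))|I||J|.
\]
Let $d_{\mathsf I}(\lambda)$ be the sum of $(1+N|\lambda-E|)^{-1}$ over the two endpoints $E$ of $\mathsf I$. Then $|h_{\mathsf I}-\mathbf 1_{\mathsf I}|\lesssim n^{1/8}d_{\mathsf I}$ and $h_{\mathsf I}+\mathbf 1_{\mathsf I}\lesssim n^{1/4}d_{\mathsf I}$. By \eqref{eq:ap'}, removing the smoothing costs $O_\prec(n^{3/8})$, while $|I||J|\sim n^{1/2}$.
\end{proof}

\begin{lemma}\label{lem:x}
The following statements hold, as do their analogues for the $y^q$.
\begin{itemize}
\item[(i)] For all $k\le N$, $\ |x_k^p|^2\prec n/\big(n^2+N^2(\lambda_k'-E_1)^2\big)$.
\item[(ii)] Let $f_k=O_\prec(1)$, $k\in\mathcal I$, be functions of $W$ and $(y^q)$ with sum zero on every block. Then $\sum_{k\in\mathcal I}f_k\bar x_k^px_k^{p'}\to0$ in probability.
\end{itemize}
\end{lemma}

\begin{proof}
(i) This is a standard Schur complement argument; compare \cite{LY,Ben}. Let $G$ be the resolvent of $\Lambda+\sqrt t\,U$ at $z=E_1+\ii\eta$, where $\eta=N^{-1+\xi}\ll t$. By (K2), $|x_k^p|^2\prec\eta\Im G_{kk}$. Let $\mathbf a$ be the $k$-th column of $U$ without its diagonal entry, and let $G^{(k)}$ be the resolvent of the minor. Then
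\[
1/G_{kk}=\lambda_k'-z+\sqrt t\,U_{kk}-t\av{\mathbf a,G^{(k)}\mathbf a}.
\]
By concentration of Gaussian quadratic forms, interlacing and (K1), $\av{\mathbf a,G^{(k)}\mathbf a}=m_1(z)+O_\prec((N\eta)^{-1/2})$. Also $\sqrt t\,|U_{kk}|\prec t/\sqrt n$. So $1/G_{kk}=\lambda_k'-E_1-t(m_1+o(1))$ with very high probability. Since $\Im m_1\sim1$, we get $\Im G_{kk}\lesssim t/(t^2+(\lambda_k'-E_1)^2)$, which proves (i).

(ii) Condition on $W$ and $(y^q)$. We may assume that $|f_k|\le N^\xi$ and that all blocks have size $\sim n^{1/4}$. Let $s_k=n\bar x_k^px_k^{p'}$ if this has modulus at most $N^\xi$, and $s_k=0$ otherwise. By (i), the truncation has no effect with very high probability.

Let $k\ne k'$ and $r\ne r'$ lie in one block $I$. There is a permutation $\pi$ of at most four indices of $I$ that takes $(k,k')$ to $(r,r')$. Permuting the coordinates of the $x^p$ has the same effect in law as replacing $\Lambda$ by the permuted matrix $\Lambda^\pi$. The Gaussian laws of $\Lambda+\sqrt t\,U$ and $\Lambda^\pi+\sqrt t\,U$ have total variation distance $\lesssim\sqrt{N/t}\,\fr{\Lambda-\Lambda^\pi}\lesssim n^{-1/4}$. Hence, for $k\ne k'$ in $I$, $\E s_k\bar s_{k'}$ is constant up to $O(N^{2\xi}n^{-1/4})$. Since $\sum_{k\ne k'}f_k\bar f_{k'}=-\sum_k|f_k|^2$ on $I$,
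\[
\E\Big|\sum_{k\in I}f_ks_k\Big|^2\lesssim N^{4\xi}\big(|I|+|I|^2n^{-1/4}\big)\lesssim N^{4\xi}n^{1/4}.
\]
There are $O(n^{0.76})$ blocks, so $\E|n^{-1}\sum_kf_ks_k|\lesssim N^{2\xi}n^{-0.115}\to0$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:gauss}]
By Proposition~\ref{prop:decouple}, it suffices to show that the variables
\[
\mathcal Z_{pq}=\sqrt N\sum_{k,r=1}^N\bar x_k^p\,\av{u_k',\hA v_r'}\,y_r^q
\]
converge jointly to the $g_{pq}$.

\emph{Restriction to the windows.} By Lemma~\ref{lem:x}(i), $|x_k^p|^2\prec(1+N|\lambda_k'-E_1|)^{-1}$, with an extra factor $n^{-0.01}$ if $k\notin\mathcal I$. The same holds for $y^q$. Insert independent signs in the coordinates of both families. By \eqref{eq:ap'}, the terms with $(k,r)\notin\mathcal I\times\mathcal J$ have a sum whose second moment over the signs is $O_\prec(n^{-0.01})$. So, up to an error tending to zero in probability,
\[
\mathcal Z_{pq}=\sum_{k\in\mathcal I}\bar x_k^ph_k^q,\qquad h_k^q=\sum_{r\in\mathcal J}\mathcal A_{kr}y_r^q.
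\]
The same bounds and orthonormality give
\begin{equation}\label{eq:orth}
\sum_{k\in\mathcal I}\bar x_k^px_k^{p'}=\delta_{pp'}+O_\prec(n^{-0.01}),\qquad\sum_{r\in\mathcal J}y_r^q\bar y_r^{q'}=\delta_{qq'}+O_\prec(n^{-0.01}).
\end{equation}

\emph{Conditional Gaussianity.} Hoeffding's inequality in the signs of $y^q$ gives $|h_k^q|\prec1$. Since $|x_k^p|^2\prec1/n$, we have $\sum_k|x_k^ph_k^q|^3\prec n^{-1/2}$. Now insert signs $\varepsilon_k$ in the $x^p$ and condition on everything else. Then $(\mathcal Z_{pq})$ is a sum of independent centred vectors, rotation invariant in the complex case, with covariance
\[
\mathcal V=\sum_{k\in\mathcal I}\bar x_k^px_k^{p'}h_k^q\bar h_k^{q'}=\sum_{r,r'\in\mathcal J}\bar y_{r'}^{q'}\mathcal C_{r'r}y_r^q,\qquad\mathcal C=\mathcal A^*\operatorname{diag}(\bar x_k^px_k^{p'})\mathcal A.
\]
By Lyapunov's theorem, it remains to prove that $\mathcal V\to\delta_{pp'}\delta_{qq'}$ in probability.

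\emph{The covariance.} The sum of the terms with $r\ne r'$ has second moment, over the signs of the $y^q$, at most
\[
4\max_{r,q}|y_r^q|^4\,\fr{\mathcal C}^2\prec n^{-4}\Tr(\mathcal A\mathcal A^*)^2\prec n^{-0.02}.
\]
The remaining terms add up to $\sum_{k,r}\bar x_k^px_k^{p'}|\mathcal A_{kr}|^2y_r^q\bar y_r^{q'}$. Apply Lemma~\ref{lem:x}(ii), with $f_k$ equal to $\sum_r|\mathcal A_{kr}|^2y_r^q\bar y_r^{q'}$ minus its block average. This replaces $|\mathcal A_{kr}|^2$ by its average over the block of $k$. The analogous statement for the $y^q$ then averages over the block of $r$. By Lemma~\ref{lem:A}, the double average is $1+o(1)$ uniformly. Since $\sum_{k,r}|x_k^px_k^{p'}y_r^qy_r^{q'}|\le1$, the claim follows from \eqref{eq:orth}.
\end{proof}

\appendix
\section{Proofs of additional technical results}

\subsection{Proof of Lemma \ref{lem:stab}}
(i) Expanding the squares gives
\[
2\Re\beta=\tau_1+\tau_2+\hs{M_1-M_2}^2,\qquad2\Re\tb=\tau_1+\tau_2+\hs{M_1-M_2^*}^2.
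\]
Both $M_1^{-1}-M_2^{-1}$ and $Z$ differ from the traceless matrix $\Sigma$ by a scalar. Since $\|M_l^{-1}\|\lesssim1$, both norms above are $\gtrsim\Delta$. Also $\hs{M_1-M_2^*}\ge|m_1-\bar m_2|\ge\rho_1+\rho_2$.

(ii) By \eqref{eq:MDE}, $M_2-M_1=M_1(\Sigma-w_1+w_2)M_2$. Taking the trace gives $(m_2-m_1)\tb=\av{M_1(\Sigma-z_1+z_2)M_2}$. Together with (i), $\|M_l\|\le1/\rho_l$ and $\hs{M_2}\le1$, these identities give the bounds on $m_1-m_2$ and $M_1-M_2$.

Now let $z_l=E_l$ be real with $\rho_l\gtrsim1$, and put $d=\hs{M_1-M_2}$. Then $|m_1-m_2|\le d$ and $d\sim\hs K$. For $z_l\in\HH$,
\[
\int\log(x-z_l)\,\dif\mathcal N_l(x)=\av{\log M_l^{-1}}+\frac{m_l^2}2,
\]
because both sides have derivative $-m_l$ and their difference vanishes at infinity. At $z_l=E_l$ the imaginary part of the left side is $-\pi\mathcal N_l(E_l)$. Along the segment from $M_2^{-1}$ to $M_1^{-1}=M_2^{-1}+K-(m_1-m_2)$, the imaginary part is at most $-\min_l\rho_l$. So the inverses are bounded along it, and Taylor's formula gives
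\begin{equation}\label{eq:count}
\pi\big(\mathcal N_2(E_2)-\mathcal N_1(E_1)\big)=\Im\av{M_2K}+O(d^2).
\end{equation}
For $E_1=E_2$ this is the last claim of (ii).

(iii) By \eqref{eq:K}, $\av{M_1KM_2^*}=(\bar m_2-m_1)\beta$. Moreover
\[
\Im\av{M_2K}=\rho_2\av{M_2KM_2^*}=\rho_2\av{M_1KM_2^*}+O(d^2).
\]
So \eqref{eq:count} reads $\pi(j-i)/N=\rho_2(\bar m_2-m_1)\beta+O(d^2)$. Since $2\Re\beta=d^2$, we obtain
\[
|\beta|\sim d^2+|i-j|/N\sim\Delta^2+(E_1-E_2)^2+|i-j|/N.
\]
It remains to show that $|E_1-E_2|\lesssim\Delta+|i-j|/N$, and for this we may assume that $\Delta$ is small. By (ii), $\rho_2(E_1)\gtrsim1$ and $|\mathcal N_2(E_1)-\mathcal N_2(E_2)|\lesssim\Delta+|i-j|/N$. Again by (ii), $\rho_2\gtrsim1$ on a fixed neighbourhood of $E_2$. As $|E_1-E_2|\lesssim1$, the claim follows.

(iv) Drop the index $l$, and write $w=u+\ii v$ with $v\sim\rho$. The function $\Phi(\zeta)=\zeta-\av{(D-\zeta)^{-1}}$ has bounded derivatives on a fixed neighbourhood of $w$, and $\Phi(w)=z$. Suppose that $v\le\delta\tau$ for a small constant $\delta$. Then $\Phi'(u)=\tau+O(v^2)$ and $\Re z=\Phi(u)+O(v^2)$. Thus $\Phi'\ge\tau/2$ on a real interval of radius $\sim\tau$ around $u$, and $\Re z=\Phi(x)$ for some $x$ in this interval. The local inverse of $\Phi$ at $x$ is real on the real axis and preserves the upper half-plane. By uniqueness in \eqref{eq:MDE}, it coincides with $w(\cdot)$. So the density vanishes near $\Re z$, contrary to the assumption.\qed

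\subsection{The case $A=I$ of Theorem \ref{thm:gauss}}
On the real axis, $\hs{M_l}=1$ and $\hs{M_2^*-M_1}^2=2\Re\tb$. Expanding the square in the definition of $\sigma(A)$ gives
\[
\sigma(A)^2=\hs{M^A}^2+2\Re\frac{\overline{\av{M_1^*M^A}}\,\av{M^AM_2}}{\tb}.
\]
We have $M^I=M_1M_2^*/\beta$. From $M_l^*M_l=(M_l-M_l^*)/(2\ii\rho_l)$ we get
\[
\hs{M_1M_2^*}^2=\frac{\Re(\tb-\beta)}{2\rho_1\rho_2},\qquad\av{M_1^*M_1M_2^*}=\frac{\overline{\tb}-\beta}{2\ii\rho_1},\qquad\av{M_1M_2^*M_2}=\frac{\beta-\tb}{2\ii\rho_2}.
\]
Substituting these gives the identity in \eqref{eq:var}.

Next, $\sigma(I)=\hs{M_1SM_2^*}/|\fb\beta|\sim\hs S/|\beta|$. The two expressions in \eqref{eq:S} give $\hs S\ge|\fb|-C|\fc|$ and $\hs S\ge|\fc|\Delta$. Since $|\fb|\sim1$ and $\hs S\lesssim\Delta\lesssim1$, it follows that $\hs S\sim\Delta$. So $\sigma(I)\sim\Delta/|\beta|$, and Lemma~\ref{lem:stab}(iii) gives the rest of \eqref{eq:var}. Finally, $\|M^I\|/\sigma(I)\lesssim\sqrt{N/\Gamma}$. Hence $\Gamma\ge N^\epsilon$ implies \eqref{eq:hyp} for $A=I$, with $\epsilon/3$ in place of $\epsilon$.\qed

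\begin{thebibliography}{99}
\bibitem{ABB} R. Allez, J. Bun, J.-P. Bouchaud, The eigenvectors of Gaussian matrices with an external source, arXiv:1412.7108.
\bibitem{AEKS} J. Alt, L. Erd\H{o}s, T. Kr\"uger, D. Schr\"oder, Correlated random matrices: band rigidity and edge universality, Ann. Probab. 48 (2020).
\bibitem{Ben} L. Benigni, Eigenvectors distribution and quantum unique ergodicity for deformed Wigner matrices, Ann. Inst. H. Poincar\'e Probab. Stat. 56 (2020).
\bibitem{BC} L. Benigni, G. Cipolloni, Fluctuations of eigenvector overlaps and the Berry conjecture for Wigner matrices, Electron. J. Probab. 29 (2024).
\bibitem{BL} L. Benigni, P. Lopatto, Quantitative eigenvector universality for generalized Wigner matrices, arXiv:2606.06419.
\bibitem{BLZ} C. Bordenave, G. Lugosi, N. Zhivotovskiy, Noise sensitivity of the top eigenvector of a Wigner matrix, Probab. Theory Related Fields 177 (2020).
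\bibitem{BY} P. Bourgade, H.-T. Yau, The eigenvector moment flow and local quantum unique ergodicity, Comm. Math. Phys. 350 (2017).
\bibitem{BBP} J. Bun, J.-P. Bouchaud, M. Potters, Overlaps between eigenvectors of correlated random matrices, Phys. Rev. E 98 (2018).
\bibitem{edgeETH} G. Cipolloni, L. Erd\H{o}s, J. Henheik, Eigenstate thermalisation at the edge for Wigner matrices, arXiv:2309.05488.
\bibitem{RP} G. Cipolloni, L. Erd\H{o}s, J. Henheik, On a Rosenzweig--Porter-type model, arXiv:2607.02446.
\bibitem{equi} G. Cipolloni, L. Erd\H{o}s, J. Henheik, O. Kolupaiev, Gaussian fluctuations in the equipartition principle for Wigner matrices, Forum Math. Sigma 11 (2023).
\bibitem{CEHK} G. Cipolloni, L. Erd\H{o}s, J. Henheik, O. Kolupaiev, Eigenvector decorrelation for random matrices, arXiv:2410.10718.
\bibitem{ETH} G. Cipolloni, L. Erd\H{o}s, D. Schr\"oder, Eigenstate thermalization hypothesis for Wigner matrices, Comm. Math. Phys. 388 (2021).
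\bibitem{rank} G. Cipolloni, L. Erd\H{o}s, D. Schr\"oder, Rank-uniform local law for Wigner matrices, Forum Math. Sigma 10 (2022).
\bibitem{CLT} G. Cipolloni, L. Erd\H{o}s, D. Schr\"oder, Central limit theorem for linear eigenvalue statistics of non-Hermitian random matrices, Comm. Pure Appl. Math. 76 (2023).
\bibitem{quench} G. Cipolloni, L. Erd\H{o}s, D. Schr\"oder, Quenched universality for deformed Wigner matrices, Probab. Theory Related Fields 185 (2023).
\bibitem{meso} G. Cipolloni, L. Erd\H{o}s, D. Schr\"oder, Mesoscopic central limit theorem for non-Hermitian random matrices, Probab. Theory Related Fields 188 (2024).
\bibitem{cusp} L. Erd\H{o}s, J. Henheik, V. Riabov, Cusp universality for correlated random matrices, arXiv:2410.06813.
\bibitem{anom} L. Erd\H{o}s, J. Henheik, V. Riabov, Anomalous rate of eigenstate thermalisation at singularities of the density of states, arXiv:2607.03546.
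\bibitem{EKS} L. Erd\H{o}s, T. Kr\"uger, D. Schr\"oder, Random matrices with slow correlation decay, Forum Math. Sigma 7 (2019).
\bibitem{KY} A. Knowles, J. Yin, Anisotropic local laws for random matrices, Probab. Theory Related Fields 169 (2017).
\bibitem{LY} B. Landon, H.-T. Yau, Convergence of local statistics of Dyson Brownian motion, Comm. Math. Phys. 355 (2017).
\bibitem{Pastur} L. Pastur, On the spectrum of random matrices, Theoret. and Math. Phys. 10 (1972).
\bibitem{SW} P. von Soosten, S. Warzel, Non-ergodic delocalization in the Rosenzweig--Porter model, Lett. Math. Phys. 109 (2019).
\bibitem{TV} T. Tao, V. Vu, Random matrices: universality of local eigenvalue statistics, Acta Math. 206 (2011).
\bibitem{WW} M. Wilkinson, P. N. Walker, A Brownian motion model for the parameter dependence of matrix elements, J. Phys. A 28 (1995).
\bibitem{ZK} X. Zhu, D. Kunisky, Generalized noise sensitivity of eigenvectors: all eigenvectors, inhomogeneous variance profiles, and dependent resampling, arXiv:2602.15994.
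\end{thebibliography}

\end{document}
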